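\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\SetKwProg{Procedure}{Procedure}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{The Per-Client Recourse of the Online Metric Matching Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online metric matching, $n$ servers are fixed in a metric space, clients arrive one at a time, and each client must be assigned a server of its own.
We study how the competitive ratio depends on the \emph{per-client recourse}, the largest number of times that any one client is reassigned.
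Gupta, Krishnaswamy and Sandeep (APPROX 2020) obtained ratio $O(\log n)$ with recourse $\log n$ and left the true trade-off open.

We show that, for every constant $\rho>1$, the recourse that a randomized algorithm needs for ratio $\rho$ is $(\log n)^{\Theta(1/\rho)}$.
More precisely, if $2p-1<\rho<2p+1$ for an integer $p$, then it is $\Omega((\log n)^{1/p})$ and $O((\log n)^{3/p})$.
For recourse $R\ge(\log\log n)^2$, the optimal ratio is $\Theta(1+\log\log n/\log R)$.
For every constant $\delta>0$, a constant number of reassignments per client already gives ratio $O(\log^{\delta}n)$.
In contrast, deterministic algorithms need recourse $\Theta(n^{1/p})$ for ratio $\rho$.

Our algorithm shares a theme with that of Yoshida and Zhou (ITCS 2021), who obtain few replacements by sampling from a low-sensitivity distribution and holding the randomness fixed.
We construct a distribution over near-optimal assignments that is so insensitive to new clients that only polylogarithmically many samples are needed for each doubling of a potential that tracks the optimum.
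\end{abstract}

\section{Introduction}
Assigning clients to nearby servers is one of the basic tasks of online resource allocation.
For example, a streaming service has servers of limited capacity at known locations, and it has to connect each user to one of them as soon as the user appears.
The quality of an assignment is the total distance between the users and their servers.

If connections can never be changed, then an early decision may block many later users.
With $n$ servers, the best deterministic competitive ratio is $2n-1$~\cite{KP93,KMV94}, and randomized algorithms have ratio $\Omega(\log n)$~\cite{MNP06}.
In practice a user can be moved to another server, at the price of a short interruption.
It is then natural to promise every user a limit on the number of interruptions, and to ask how good an assignment can be maintained under that promise.

Gupta, Krishnaswamy and Sandeep~\cite{GKS20} formalized this question.
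A set $S$ of $n$ servers in a metric space is known in advance, and clients $c_1,c_2,\ldots$, at most $n$ in number, arrive online.
After the arrival of $c_t$, the algorithm must hold a matching $M_t$ of $c_1,\ldots,c_t$ into $S$.
Let $\OPT_t$ be the minimum cost of such a matching.
The algorithm is \emph{$\rho$-competitive} if
\[
  \E[\cost(M_t)]\le\rho\cdot\OPT_t
\]
for every input fixed in advance and every $t$.
It has \emph{(per-client) recourse} $R$ if, for every input and every outcome of its coins, no client is reassigned more than $R$ times.
Such an algorithm also has \emph{amortized} recourse $R$, meaning that it makes at most $Rt$ reassignments during the first $t$ arrivals.

They gave a deterministic $2\log n$-competitive algorithm with recourse $\log n$, and they proved that deterministic algorithms with constant recourse have ratio $\Omega(\log n)$.
They left the trade-off between ratio and recourse open, pointing in particular to the lack of lower bounds.

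\paragraph{Sensitivity and recourse.}
Yoshida and Zhou~\cite{YZ21} studied the \emph{sensitivity} of maximum matching algorithms, that is, how far the output distribution moves when the input changes slightly.
Exact solutions are very sensitive.
Their idea is to give up a little in the objective, use randomness to make the output stable, and then fix the random choices so that stability turns into few replacements in an online setting.
In this work, we pursue the connection between stability and replacements for minimum-cost metric matching, which they do not consider.
Like them, we use randomness for stability, but we use none of their theorems.

\subsection{Our Contributions}
Our main result determines the recourse needed for every constant ratio greater than one, up to a constant factor in the exponent.
\begin{theorem}\label{thm:main}
Let $p\ge1$ be an integer and let $\rho$ be a constant with $2p-1<\rho<2p+1$.
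The smallest recourse of a randomized algorithm that is $\rho$-competitive on all metric spaces is $\Omega((\log n)^{1/p})$ and $O((\log n)^{3/p})$.
\end{theorem}
By monotonicity in $\rho$, the answer is $(\log n)^{\Theta(1/\rho)}$ for every constant $\rho>1$, including the odd integers.
In particular, for every constant $\delta>0$, a constant ratio is possible with recourse $O(\log^\delta n)$, whereas no constant ratio is possible with recourse $(\log n)^{o(1)}$.

The upper bound comes from the following general trade-off (Section~\ref{sec:randomized}).
\begin{theorem}\label{thm:upper}
For every $\epsilon\in(0,1]$, there is an integer $W=O\bigl(\epsilon^{-2}\log(2/\epsilon)\log^2 n\log(n/\epsilon)\bigr)$ with the following property.
For all integers $p,r\ge1$ with $\binom{p+r}{r}>W$, there is a randomized $(2p-1+\epsilon)$-competitive algorithm with recourse $4r$.
\end{theorem}

The lower bound holds already on a star (Section~\ref{sec:lb}).
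Below, $H_n=\sum_{i=1}^n 1/i$.
\begin{theorem}\label{thm:lower}
Let $p\ge1$ be an integer and let $1\le\rho<2p+1$.
If a randomized algorithm is $\rho$-competitive with recourse $R$ on the star with $n$ leaves, then
\[
  (R+2)^p\ge\frac{2p+1-\rho}{2p}\,(H_n-1).
\]
\end{theorem}

The two theorems also apply when the ratio grows with $n$ (Section~\ref{subsec:applications}).
\begin{corollary}\label{cor:curve}
The following hold for randomized algorithms on general metric spaces.
\begin{enumerate}
\itemsep=0pt
\item For every $R\ge(\log\log n)^2$, the optimal ratio with recourse $R$ is $\Theta(1+\log\log n/\log R)$.
\item Ratio $O(\log\log n)$ is achievable with recourse $O(\log\log n)$.
\item For every integer $r\ge1$, ratio $O(r(\log n)^{3/r})$ is achievable with recourse $4r$.
\end{enumerate}
\end{corollary}
The second item improves both parameters of~\cite{GKS20} exponentially, at the price of randomization.
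The third item shows that constant recourse gives ratio $o(\log n)$.
This is impossible for randomized algorithms without recourse~\cite{MNP06} and for deterministic algorithms with constant recourse~\cite{GKS20}.

Finally, for comparison, we record the deterministic trade-off (Sections~\ref{sec:deterministic} and~\ref{subsec:lb-det}).
Its two halves are sharpened forms of the batching algorithm and the star lower bound of~\cite{GKS20}.
\begin{theorem}\label{thm:det}
Let $p\ge1$ be an integer and let $\rho$ be a constant with $2p-1\le\rho<2p+1$.
The smallest recourse of a deterministic algorithm that is $\rho$-competitive on all metric spaces is $\Theta(n^{1/p})$.
\end{theorem}
Thus, for every constant ratio greater than one, randomization reduces the recourse exponentially.

\subsection{Proof Sketch}
We first explain Theorem~\ref{thm:upper}.
It is known that $p$ consecutive batches of clients can be matched, each batch separately, at total cost $(2p-1)\OPT_t$~\cite{KP93}.
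Merging batches as in a counter keeps their number at most $p$.
If the counter has to advance $N$ times, then each client takes part in about $pN^{1/p}$ merges.
Advancing it at every arrival gives $N=n$ and the deterministic bound.
We want to advance it only polylogarithmically often.

For this purpose we need an assignment of the present clients that also leaves suitable servers free for many future clients.
We simulate an online algorithm without recourse whose ratio is $\alpha=O(\log^2 n)$, and we let $u_i$ be the server that it gives to $c_i$.
A permutation $\sigma$ of $S$ then defines the assignment $c_i\mapsto\sigma(u_i)$ for present and future clients alike.
We want $\sigma$ to be nearly optimal for the present clients, and to move the servers $u_i$ of the next clients only a little.
The identity has the second property but not the first.
A permutation derived from an optimal matching has the first property, but the next client may arrive exactly at a server that it moves far.

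We draw $\sigma$ at random, with marginals given by a doubly stochastic matrix.
The matrix minimizes the cost of the present clients plus a small entropy-like penalty, weighted by distance.
The minimum value $\Phi_t$ increases with $t$, and its expectation is close to $\OPT_t$.
The key lemma is a weighted sensitivity bound: if $\sigma$ is drawn at time $s$ and kept until time $t$, then the expected cost of the new clients is $O(\alpha\log n)\cdot(\Phi_t-\Phi_s)$ for constant $\epsilon$.
The reason is that the optimum at time $t$ must either keep a constant fraction of a matrix entry and pay for it, or reduce the entry and pay through the convexity of the penalty.

Hence we can keep one sample until $\Phi_t$ has grown by a factor $1+1/\mathrm{polylog}(n)$.
This divides time into \emph{windows}, and the counter advances once per window.
After polylogarithmically many windows, the potential has grown so much that the older clients never need to be moved again.

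Now we turn to Theorem~\ref{thm:lower}.
One client is placed at the center of a star and the others arrive at random leaves.
The displaced clients contain a chain that starts at the center, and the cost bounds the length of this chain.
We write down how often each client on the chain has been reassigned.
The resulting word never decreases lexicographically, and it increases whenever a client arrives at the end of the chain.
This happens about $\ln n$ times in expectation, while there are few short words.

\subsection{Related Work}
Online metric matching was introduced by Kalyanasundaram and Pruhs~\cite{KP93} and by Khuller, Mitchell and Vazirani~\cite{KMV94}.
Meyerson, Nanavati and Poplawski~\cite{MNP06} gave a randomized $O(\log^3n)$-competitive algorithm, and Bansal et al.~\cite{BBGN14} improved the ratio to $O(\log^2n)$.
We use the latter algorithm as a black box.

The closest work to ours is~\cite{GKS20}, from which we take the idea of rematching consecutive batches against nested optimal server sets.
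That paper also gives a $3$-competitive algorithm with amortized recourse $O(\log n)$ on the line.
Independently, Megow and N\"olke~\cite{MN25} obtained a constant ratio on the line with the same amortized recourse, using a rule that freezes edges of negligible cost.
For alternating instances on the line, they obtained ratio $1+\epsilon$ with constant per-client recourse.
A recent preprint~\cite{Line26} reduces the amortized recourse for a constant ratio on the line to $o(\log n)$.
Our upper bounds hold in every metric space and for every individual client.

Recourse has also been studied for minimum-weight perfect matching, where all the points arrive online~\cite{MSV19,BFT24,BSS26}, and for maximum bipartite matching, where Bernstein, Holm and Rotenberg~\cite{BHR19} proved an amortized bound of $O(\log^2n)$.

The sensitivity of graph algorithms was introduced by Varma and Yoshida~\cite{VY21} in an average-case form.
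Yoshida and Zhou~\cite{YZ21} considered worst-case and weighted versions, and the connection to online replacements.
Entropy-like regularization is a standard way to stabilize fractional solutions.
It was used for online algorithms by Buchbinder, Chen and Naor~\cite{BCN14}, and for Lipschitz continuous matching by Kumabe and Yoshida~\cite{KY23}.
What is new here is to regularize a relabeling of the servers of another online algorithm, and to use its stability to compress time.
Our merge schedule is the binomial transformation of Bentley and Saxe~\cite{BS80}.

\subsection{Preliminaries}
We write $d$ for the metric, $[N]$ for $\{1,\ldots,N\}$, and $z_+$ for $\max\{z,0\}$.
We assume $n\ge2$.
Clients and servers are distinct objects even when they have the same location.
Note that $\OPT_0=0$ and that $\OPT_t$ is nondecreasing in $t$.
Ties are broken by fixed deterministic rules.

We use two known results on online matching.
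\begin{theorem}[\cite{BBGN14}]\label{thm:reference}
There is a randomized online algorithm without recourse whose expected cost on $n$ servers and $n$ clients, in any metric space, is at most $\alpha\cdot\OPT_n$, where $\alpha=O(\log^2n)$.
\end{theorem}
We call it the \emph{reference algorithm} and take $\alpha$ to be a positive integer.
Its expected cost on the first $t$ clients is at most $\alpha\cdot\OPT_t$.
To see this, complete the input by placing a client at each server that an optimal matching of the first $t$ clients leaves free.

\begin{lemma}[\cite{KP93,KMV94}; see also~\cite{GKS20}]\label{lem:nested}
One can compute online minimum-cost matchings $M^*_t$ of $c_1,\ldots,c_t$ whose server sets satisfy $\emptyset=S^*_0\subseteq S^*_1\subseteq S^*_2\subseteq\cdots$.
\end{lemma}

The next lemma is the usual shortcutting of alternating paths.
\begin{lemma}\label{lem:shortcut}
Let $M$ match a client set $C$ onto $X\subseteq S$, and let $M'$ match a client set $C'$ onto $X'\subseteq S$.
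\begin{enumerate}
\itemsep=0pt
\item If $C=C'$, then there is a bijection $\psi\colon S\setminus X\to S\setminus X'$ with $\sum_v d(v,\psi(v))\le\cost(M)+\cost(M')$.
\item If $C\subseteq C'$ and $X\subseteq X'$, then $C'\setminus C$ can be matched onto $X'\setminus X$ at cost at most $\cost(M)+\cost(M')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The symmetric difference $M\triangle M'$ consists of disjoint alternating paths and cycles.
By the triangle inequality, the distances between the two ends of the paths sum to at most $\cost(M)+\cost(M')$.

In the first case, no path ends at a client, so each path joins a server of $X'\setminus X$ to a server of $X\setminus X'$.
Let $\psi$ map the former to the latter and fix every server outside $X\cup X'$.
In the second case, the ends of the paths are exactly the elements of $C'\setminus C$ and $X'\setminus X$.
Each path begins and ends with an edge of $M'$, so it joins a client to a server, and we match these two.
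\end{proof}

For $a<b$, let $K(a,b)$ be a fixed minimum-cost matching of $c_{a+1},\ldots,c_b$ onto $S^*_b\setminus S^*_a$.
By Lemma~\ref{lem:shortcut},
\begin{equation}\label{eq:batch}
  \cost(K(a,b))\le\OPT_a+\OPT_b.
\end{equation}

Finally, we describe the counter.
\begin{definition}
A \emph{$(p,r)$-schedule of length $N$} is a sequence $P_1,\ldots,P_N$, where $P_k$ is a partition of $[k]$ into at most $p$ intervals, called \emph{groups}.
The partition $P_k$ arises from $P_{k-1}$ by merging $k$ with zero or more of the last groups, starting from the empty partition $P_0$.
We say that the group containing $k$ is \emph{formed} at step $k$.
We require that every element belongs to the formed group in at most $r$ steps.
\end{definition}
\begin{lemma}[\cite{BS80}]\label{lem:schedule}
For all integers $p,r\ge0$, there is a $(p,r)$-schedule of length $\binom{p+r}{r}-1$.
\end{lemma}
The short proof is included in Appendix~\ref{apx:schedule}.

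\section{Randomized \texorpdfstring{$(2p-1+\epsilon)$}{(2p-1+epsilon)}-Competitive Algorithm}\label{sec:randomized}
In this section, we prove Theorem~\ref{thm:upper}.
Section~\ref{subsec:description} gives the algorithm and Section~\ref{subsec:sensitivity} proves the sensitivity bound.
We bound the competitive ratio in Section~\ref{subsec:ratio} and the recourse in Section~\ref{subsec:recourse}.
Section~\ref{subsec:applications} derives the particular trade-offs stated in the introduction.

\subsection{Algorithm Description}\label{subsec:description}
Set
\[
  \eta=\frac{1}{\lceil25/\epsilon\rceil},\qquad
  L=\left\lceil\log_2\frac{4n^2}{\eta}\right\rceil,\qquad
  \lambda=\frac{\eta}{\alpha L},\qquad
  W=\frac{\lceil\log_2(1/\eta)\rceil}{\eta\lambda}.
\]
Both $1/(\eta\lambda)$ and $W$ are integers, and $W$ has the order stated in Theorem~\ref{thm:upper}.
Let $N=\binom{p+r}{r}-1\ge W$, and fix a $(p,r)$-schedule $P_1,\ldots,P_N$.

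\paragraph{The potential.}
We simulate the reference algorithm on the input.
Let $u_i$ be the server that it gives to $c_i$, and let $A_t=\sum_{i\le t}d(c_i,u_i)$.
The servers $u_1,u_2,\ldots$ are distinct.
Define the convex function
\[
  \phi(z)=\sum_{j=1}^{L}\,(z-2^{-j})_+\qquad(0\le z\le1).
\]
It is nonnegative, with $\phi(0)=0$ and $\phi(1)\le L$.
Its slope increases by one each time $z$ doubles, so it behaves like a piecewise linear version of $z\log(2^Lz)$.
For a doubly stochastic matrix $x$ indexed by $S\times S$, let
\[
  F_t(x)=\sum_{i\le t}\sum_{v\in S}d(c_i,v)\,x(u_i,v)
  +\lambda\sum_{u,v\in S}d(u,v)\,\phi(x(u,v))+\lambda A_t.
\]
Let $x_t$ be a minimizer of $F_t$, and let $\Phi_t=F_t(x_t)$.
Computing $x_t$ is a linear program with $O(n^2L)$ variables.

\paragraph{The random permutation.}
Call a pair $(u,v)$ \emph{heavy at time $t$} if $x_t(u,v)\ge2^{1-L}$.
By the Birkhoff--von Neumann theorem, there is a distribution over permutations $\sigma$ of $S$ with $\Pr[\sigma(u)=v]=x_t(u,v)$.
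The probability that $\sigma$ uses a pair that is not heavy is at most $n^22^{1-L}\le\eta/2$.
Let $\mathcal{D}_t$ be this distribution conditioned on using only heavy pairs.
Then
\begin{equation}\label{eq:marginals}
  \Pr_{\sigma\sim\mathcal{D}_t}[\sigma(u)=v]\le
  \begin{cases}
    (1+\eta)\,x_t(u,v)&\text{if $(u,v)$ is heavy at time $t$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

\paragraph{Windows, epochs and blocks.}
The first \emph{window} opens at time $1$.
If the current window opened at time $s$, then the next one opens at the first time $t$ with $\Phi_t>(1+\eta\lambda)\Phi_s$.
A client belongs to the last window that opened at or before its arrival.
The windows are divided into \emph{epochs} of $N$ consecutive windows.

When the $k$-th window of epoch $q$ opens, we partition the windows opened so far into \emph{blocks} as follows.
\begin{itemize}
\itemsep=0pt
\item Each of the epochs $1,\ldots,q-2$ is a block.
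\item The windows of epoch $q$ form blocks according to $P_k$.
If $q\ge2$, then all of epoch $q-1$ is added to the first of these blocks.
\end{itemize}
The last block, which contains the new window, is \emph{active}, and the other blocks are \emph{settled}.
Settled blocks are matched by the matchings $K(\cdot,\cdot)$.
The active block is matched through a sample from $\mathcal{D}_s$, which is kept for the whole window.
Algorithm~\ref{alg:main} gives the details.

\begin{algorithm}[t]
\caption{Online metric matching with bounded per-client recourse}\label{alg:main}
\Procedure{\textsc{Arrive}$(c_t)$}{
  Obtain $u_t$ from the reference algorithm, and compute $M^*_t$, $x_t$ and $\Phi_t$\;
  \eIf{$t=1$ or $\Phi_t>(1+\eta\lambda)\Phi_s$}{
    Set $s\gets t$, open a new window, and update the blocks\;
    Match each settled block, with clients $c_{b+1},\ldots,c_{b'}$, by $K(b,b')$\;
    Let $a$ be the number of clients in settled blocks\;
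    Draw $\sigma\sim\mathcal{D}_s$ with fresh randomness\;
    Let $\psi\colon S\setminus\{\sigma(u_1),\ldots,\sigma(u_a)\}\to S\setminus S^*_a$ be the bijection that Lemma~\ref{lem:shortcut} gives for the matchings $\{(c_i,\sigma(u_i)):i\le a\}$ and $M^*_a$\;
    Assign $c_i$ to $\psi(\sigma(u_i))$ for all $a<i\le t$\;
  }{
    Assign $c_t$ to $\psi(\sigma(u_t))$\;
  }
}
\end{algorithm}

The output is always a matching.
Indeed, the settled blocks occupy exactly $S^*_a$, and the servers $\sigma(u_i)$ with $i>a$ are distinct elements of the domain of $\psi$.
Note also that the values $\Phi_t$, the windows and the blocks depend only on the input and the coins of the reference algorithm.
They do not depend on the sampled permutations.

\subsection{Sensitivity of the Random Permutation}\label{subsec:sensitivity}
In this section, we fix the input and the coins of the reference algorithm.
We begin with the only property of $\phi$ that the sensitivity bound needs.
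For $y,z\in[0,1]$, let
\[
  J(z,y)=\phi(z)+\phi(y)-2\phi\Bigl(\frac{z+y}{2}\Bigr),
\]
which is nonnegative by convexity.

\begin{claim}\label{claim:gap}
If $z\ge2^{1-L}$, then $J(z,y)+y\ge z/4$ for every $y\in[0,1]$.
\end{claim}
\begin{proof}
Let $\kappa$ be the power of two with $z/4<\kappa\le z/2$.
Since $2^{1-L}\le z\le1$, we have $\kappa=2^{-j}$ for some $j\in[L]$.
If $y\ge\kappa$, then the claim follows from $J\ge0$.
Otherwise, $y<\kappa\le(z+y)/2$, and the $j$-th summand of $\phi$ contributes
\[
  (z-\kappa)+0-(z+y-2\kappa)=\kappa-y
\]
to $J(z,y)$.
The other summands are convex and contribute nonnegative amounts.
Hence $J(z,y)+y\ge\kappa>z/4$.
\end{proof}

The next lemma is the main step.
It bounds the cost of keeping an old sample by the increase of the potential, however many clients have arrived in the meantime.
\begin{lemma}\label{lem:sensitivity}
For all $s\le t$, we have $\Phi_s\le\Phi_t$ and
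\[
  \E_{\sigma\sim\mathcal{D}_s}\Bigl[\sum_{s<i\le t}d(c_i,\sigma(u_i))\Bigr]\le\frac{9}{\lambda}\,(\Phi_t-\Phi_s).
\]
\end{lemma}
\begin{proof}
Write $x=x_s$ and $y=x_t$.
By the definition of $F_t$,
\begin{equation}\label{eq:split}
  \Phi_t-\Phi_s=\bigl(F_s(y)-F_s(x)\bigr)+\sum_{s<i\le t}\Bigl(\lambda\,d(c_i,u_i)+\sum_{v}d(c_i,v)\,y(u_i,v)\Bigr).
\end{equation}
Since $x$ minimizes $F_s$, the first term is nonnegative.
Thus
\begin{equation}\label{eq:reference}
  \Phi_t-\Phi_s\ge\lambda(A_t-A_s)\ge0.
\end{equation}

We now bound both terms of~\eqref{eq:split} more carefully.
The matrix $(x+y)/2$ is doubly stochastic, so $F_s(x)\le F_s((x+y)/2)$.
Therefore
\[
  F_s(y)-F_s(x)\ge F_s(y)+F_s(x)-2F_s\Bigl(\frac{x+y}{2}\Bigr)
  =\lambda\sum_{u,v}d(u,v)\,J\bigl(x(u,v),y(u,v)\bigr),
\]
where the equality holds because the affine part of $F_s$ cancels.
Next, each row of $y$ sums to one and $\lambda\le1$.
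By the triangle inequality, for each $i$,
\[
  \lambda\,d(c_i,u_i)+\sum_vd(c_i,v)\,y(u_i,v)\ge\lambda\sum_vd(u_i,v)\,y(u_i,v).
\]
Substitute these two bounds into~\eqref{eq:split}.
All summands are nonnegative and the $u_i$ are distinct, so we may keep only the pairs $(u_i,v)$ with $s<i\le t$ that are heavy at time $s$.
Claim~\ref{claim:gap} then gives
\[
  \Phi_t-\Phi_s\ge\frac{\lambda}{4}\sum_{s<i\le t}\ \sum_{v:\,(u_i,v)\text{ heavy}}d(u_i,v)\,x(u_i,v).
\]
By~\eqref{eq:marginals} and $\eta\le1$, it follows that
\[
  \E_{\sigma\sim\mathcal{D}_s}\Bigl[\sum_{s<i\le t}d(u_i,\sigma(u_i))\Bigr]\le\frac{8}{\lambda}\,(\Phi_t-\Phi_s).
\]
Finally, $d(c_i,\sigma(u_i))\le d(c_i,u_i)+d(u_i,\sigma(u_i))$.
By~\eqref{eq:reference}, the terms $d(c_i,u_i)$ sum to at most $(\Phi_t-\Phi_s)/\lambda$, which proves the lemma.
\end{proof}

As a consequence, one sample stays nearly optimal throughout its window.
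\begin{lemma}\label{lem:window}
If time $t$ lies in the window that opens at time $s$, then
\[
  \E_{\sigma\sim\mathcal{D}_s}\Bigl[\sum_{i\le t}d(c_i,\sigma(u_i))\Bigr]\le(1+10\eta)\,\Phi_t.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:marginals}, the clients $c_1,\ldots,c_s$ contribute at most $(1+\eta)\sum_{i\le s}\sum_vd(c_i,v)\,x_s(u_i,v)\le(1+\eta)\Phi_s$.
Since $\Phi_t-\Phi_s\le\eta\lambda\Phi_s$, Lemma~\ref{lem:sensitivity} shows that the remaining clients contribute at most $9\eta\Phi_s$.
The lemma follows from $\Phi_s\le\Phi_t$.
\end{proof}

\subsection{Competitive Ratio}\label{subsec:ratio}
We first compare the potential with the optimum.
\begin{lemma}\label{lem:potential}
We always have $\OPT_t\le\Phi_t$.
Moreover, $\E[\Phi_t]\le(1+5\eta)\OPT_t$, where the expectation is over the coins of the reference algorithm.
\end{lemma}
\begin{proof}
Write $x_t$ as a convex combination of permutations.
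Each permutation $\sigma$ gives a matching $c_i\mapsto\sigma(u_i)$, so the first term of $F_t(x_t)$ is at least $\OPT_t$.
The other terms are nonnegative.

For the upper bound, we construct a permutation $\tau$.
Let $\tau(u_i)=M^*_t(c_i)$ for $i\le t$.
By the triangle inequality, $\sum_{i\le t}d(u_i,\tau(u_i))\le A_t+\OPT_t$.
On the other servers, let $\tau$ be the bijection onto $S\setminus S^*_t$ that Lemma~\ref{lem:shortcut} gives for the reference matching and $M^*_t$.
This adds at most $A_t+\OPT_t$ to the total displacement.
Evaluating $F_t$ at the matrix of $\tau$, and using $\phi(0)=0$ and $\phi(1)\le L$, we get
\[
  \Phi_t\le\OPT_t+2\lambda L\,(A_t+\OPT_t)+\lambda A_t.
\]
Since $\E[A_t]\le\alpha\cdot\OPT_t$, the expectation of the right-hand side is at most $(1+5\lambda\alpha L)\OPT_t=(1+5\eta)\OPT_t$.
\end{proof}

\begin{theorem}\label{thm:ratio}
Algorithm~\ref{alg:main} is $(2p-1+\epsilon)$-competitive.
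\end{theorem}
\begin{proof}
Fix a time $t$ and the coins of the reference algorithm.
Suppose that $t$ lies in epoch $q$, in the window that opens at time $s$.
Let $0=a_0<a_1<\cdots<a_m=a$ be such that the current blocks begin with the clients $c_{a_0+1},\ldots,c_{a_m+1}$.

By~\eqref{eq:batch}, the settled blocks cost at most $\sum_{j=1}^m(\OPT_{a_{j-1}}+\OPT_{a_j})$.
By the triangle inequality and the choice of $\psi$, the active block costs at most
\[
  \sum_{a<i\le t}d(c_i,\sigma(u_i))+\sum_vd(v,\psi(v))
  \le\sum_{a<i\le t}d(c_i,\sigma(u_i))+\sum_{i\le a}d(c_i,\sigma(u_i))+\OPT_a.
\]
Adding the two bounds and using $\OPT_0=0$, we obtain
\begin{equation}\label{eq:total}
  \cost(M_t)\le\sum_{i\le t}d(c_i,\sigma(u_i))+2\sum_{j=1}^m\OPT_{a_j}.
\end{equation}

Let $e_h$ be the time at which epoch $h$ opens.
At most $p-1$ of the boundaries $a_1,\ldots,a_m$ come from the schedule of epoch $q$, and each of them has $\OPT_{a_j}\le\OPT_t$.
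The other boundaries are the numbers $e_h-1$ with $2\le h\le q-1$.
From one window opening to the next, the potential grows by a factor of at least $1+\eta\lambda$.
Since $(1+\eta\lambda)^{1/(\eta\lambda)}\ge2$ and $N\ge W$, we have $\Phi_{e_h}\le\eta\,\Phi_{e_{h+1}}$ for every $h<q$.
Hence, by Lemma~\ref{lem:potential},
\[
  \sum_{h=2}^{q-1}\OPT_{e_h-1}\le\sum_{h=2}^{q-1}\Phi_{e_h}\le\sum_{h=2}^{q-1}\eta^{q-h}\,\Phi_t\le2\eta\,\Phi_t.
\]
The time $s$ is determined by what we have fixed, so $\sigma$ has distribution $\mathcal{D}_s$.
By~\eqref{eq:total} and Lemma~\ref{lem:window},
\[
  \E_\sigma[\cost(M_t)]\le(1+14\eta)\,\Phi_t+2(p-1)\OPT_t.
\]
We now take the expectation over the reference algorithm and apply Lemma~\ref{lem:potential}.
Since $\eta\le\epsilon/25\le1/25$, we have $(1+14\eta)(1+5\eta)\le1+22\eta\le1+\epsilon$.
Thus $\E[\cost(M_t)]\le(2p-1+\epsilon)\OPT_t$.
\end{proof}

\subsection{Recourse}\label{subsec:recourse}
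\begin{theorem}\label{thm:recourse}
Algorithm~\ref{alg:main} reassigns each client at most $4r$ times.
\end{theorem}
\begin{proof}
Consider a client $c$ of epoch $q$.
Servers change only when a window opens, and a block that remains settled keeps its matching.
Hence $c$ can be reassigned only at an opening of one of the following kinds.
\begin{enumerate}
\itemsep=0pt
\item The window of $c$ belongs to the new active block.
\item The block of $c$ was active in the previous window and now becomes settled.
\item Epoch $q+2$ opens, and epoch $q$ becomes a block by itself.
\end{enumerate}
The first kind occurs at most $r$ times in epoch $q$, by the definition of a schedule.
In epoch $q+1$, it occurs exactly when the formed group contains the first window of that epoch, which happens at most $r$ times.
It never occurs later.
The earliest of these at most $2r$ openings is that of the window of $c$ itself, when $c$ has no server yet.
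Each opening of the second kind immediately follows one of the first kind, so there are at most $2r$ of them.
The third kind occurs at most once.
In total there are at most $(2r-1)+2r+1=4r$ reassignments.
\end{proof}

\noindent
Theorems~\ref{thm:ratio} and~\ref{thm:recourse} together prove Theorem~\ref{thm:upper}.

\subsection{Applications to Particular Trade-offs}\label{subsec:applications}
We now choose $p$ and $r$, using the inequalities $\binom{p+r}{r}\ge(1+r/p)^p$ and $\binom{p+r}{r}\ge(1+p/r)^r$.
For constant $\epsilon$, we have $W=O(\log^3n)$.
The lower bounds below use Theorem~\ref{thm:lower}, which is proved in Section~\ref{sec:lb}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:upper} with $\epsilon=\min\{1,\rho-2p+1\}$ and $r=p\lceil W^{1/p}\rceil$.
Then $(1+r/p)^p>W$, and the recourse is $4r=O((\log n)^{3/p})$.
Conversely, $(2p+1-\rho)/(2p)$ is a positive constant, so Theorem~\ref{thm:lower} gives $R=\Omega((\log n)^{1/p})$.
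\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
Take $\epsilon=1$, so that the ratio in Theorem~\ref{thm:upper} is $2p$.
For the third item, take $p=r\lceil W^{1/r}\rceil$.
For the second item, take $p=r=\lceil\log_2(W+1)\rceil$.

For the first item, take $r=\lfloor R/4\rfloor$ and $p=\lceil2\log(W+1)/\log r\rceil=O(1+\log\log n/\log R)$.
Since $R\ge(\log\log n)^2$, we have $p\le\sqrt r$ for all sufficiently large $n$.
Then $(1+r/p)^p\ge r^{p/2}>W$, as required.
Conversely, Theorem~\ref{thm:lower} with $p=\lceil\rho\rceil$ gives $(R+2)^{\lceil\rho\rceil}\ge(H_n-1)/2$.
Together with $\rho\ge1$, this yields $\rho=\Omega(1+\log\log n/\log R)$.
\end{proof}

\paragraph{Other reference algorithms.}
The analysis uses only the competitive ratio of the reference algorithm, and it gives $W=O(\alpha\log n)$ for constant $\epsilon$.
On the line, for example, one can take $\alpha=O(\log n)$~\cite{Rag18}, and the exponent $3/p$ in Theorem~\ref{thm:main} becomes $2/p$.

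\section{Deterministic Algorithm}\label{sec:deterministic}
In this section, we prove the upper bound in Theorem~\ref{thm:det}.
The algorithm is the batching algorithm of~\cite{GKS20}, with their counter replaced by the schedule of Lemma~\ref{lem:schedule}.

\begin{theorem}\label{thm:det-upper}
For every integer $p\ge1$, there is a deterministic $(2p-1)$-competitive algorithm with recourse $p\lceil n^{1/p}\rceil$.
\end{theorem}
\begin{proof}
Let $r=p\lceil n^{1/p}\rceil$.
Then $\binom{p+r}{r}>n$, so there is a $(p,r)$-schedule of length at least $n$.
At time $t$, match the clients of each group $\{a+1,\ldots,b\}$ of $P_t$ by $K(a,b)$.
A client can change its server only when it belongs to the formed group, which happens at most $r$ times.
By~\eqref{eq:batch}, the first group costs at most $\OPT_t$, and each of the at most $p-1$ other groups costs at most $2\OPT_t$.
\end{proof}

\section{Lower Bounds for Online Metric Matching}\label{sec:lb}
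In this section, we prove Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:det}.
Both use the star, which is the standard hard instance for this problem~\cite{KP93,MNP06,GKS20}.

The star has a center and $n$ leaves, each at distance $1$ from the center and at distance $2$ from the other leaves.
There is one server at each leaf.
The client $c_1$ arrives at the center, and $c_2,\ldots,c_n$ arrive at distinct leaves.
We call the server at the leaf of $c_i$ the \emph{home} of $c_i$, and we call a server \emph{unrequested} if it is not the home of any client so far.
At time $t$ there are $n-t+1\ge1$ unrequested servers, so $\OPT_t=1$.

Given $M_t$, define the \emph{chain} $g_1,\ldots,g_m$ as follows.
Let $g_1=c_1$.
If $M_t(g_j)$ is the home of a client, let $g_{j+1}$ be that client, and otherwise stop.
The clients on the chain are distinct, because $M_t$ is injective and $c_1$ has no home.
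So the chain is finite, and its last client occupies an unrequested server.
Let $m_t$ be its length.
For $j\ge2$, the home of $g_j$ is taken by $g_{j-1}$, and hence
\begin{equation}\label{eq:chain}
  \cost(M_t)\ge2m_t-1.
\end{equation}
We call a time $t<n$ a \emph{hit} if $c_{t+1}$ arrives at the server that the last client of the chain occupies in $M_t$.

\begin{lemma}\label{lem:hits}
In any execution that reassigns each client at most $R$ times, and for any integer $p\ge1$, there are fewer than $(R+2)^p$ hits $t$ with $m_t\le p$.
\end{lemma}
\begin{proof}
Let $w_t$ be the word of length $m_t$ whose $j$-th letter is the number of times that $g_j$ has been reassigned up to and including time $t$.
Order words lexicographically, with a proper prefix smaller than its extensions.
We show that $w_{t+1}\ge w_t$, with strict inequality if $t$ is a hit.

Suppose first that some client on the chain of time $t$ is reassigned at time $t+1$, and let $g_j$ be the first one on the chain.
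The clients $g_1,\ldots,g_{j-1}$ keep their servers, so the new chain still begins with $g_1,\ldots,g_j$.
The first $j-1$ letters are unchanged and the $j$-th letter has increased.
Thus $w_{t+1}>w_t$.

Otherwise, the new chain begins with the whole old chain, and $w_t$ is a prefix of $w_{t+1}$.
If $t$ is a hit, then the last client of the old chain now occupies the home of $c_{t+1}$, so the prefix is proper.

It follows that the words $w_t$ at different hits are distinct.
The number of nonempty words of length at most $p$ over $\{0,\ldots,R\}$ is $\sum_{j=1}^p(R+1)^j<(R+2)^p$.
\end{proof}

\subsection{Deterministic Lower Bound}\label{subsec:lb-det}
\begin{proof}[Proof of Theorem~\ref{thm:det}]
The upper bound is Theorem~\ref{thm:det-upper}.
For the lower bound, consider a deterministic $\rho$-competitive algorithm with recourse $R$, where $\rho<2p+1$.
By~\eqref{eq:chain}, we have $m_t\le p$ at all times.
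The last client of the chain always occupies an unrequested server, so we can choose the input to make every $t\in[n-1]$ a hit.
Lemma~\ref{lem:hits} gives $(R+2)^p>n-1$, and hence $R=\Omega(n^{1/p})$.
\end{proof}

\subsection{Lower Bound for Randomized Algorithms}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the leaves of $c_2,\ldots,c_n$ uniformly at random without replacement, independently of the coins of the algorithm.
All probabilities below are over both sources of randomness.
The competitive guarantee holds for every input, so~\eqref{eq:chain} gives $\E[m_t-1]\le(\rho-1)/2$.
Since $m_t-1\ge0$, Markov's inequality yields
\[
  \Pr[m_t\le p]\ge1-\frac{\rho-1}{2p}=\frac{2p+1-\rho}{2p}.
\]
Given the coins and the first $t$ clients, the chain at time $t$ is determined, and $c_{t+1}$ arrives at a uniformly random one of the $n-t+1$ unrequested servers.
So $t$ is a hit with conditional probability exactly $1/(n-t+1)$.
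Taking expectations in Lemma~\ref{lem:hits}, we obtain
\[
  (R+2)^p\ge\sum_{t=1}^{n-1}\frac{\Pr[m_t\le p]}{n-t+1}\ge\frac{2p+1-\rho}{2p}\,(H_n-1).
  \qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}
We have shown that the per-client recourse needed for a constant ratio $\rho>1$ in online metric matching is $(\log n)^{\Theta(1/\rho)}$ for randomized algorithms, compared with $n^{\Theta(1/\rho)}$ for deterministic ones.
We have also determined the optimal randomized ratio, up to a constant factor, for every recourse $R\ge(\log\log n)^2$.
The upper bounds rest on one sensitivity estimate, which lets a single random assignment serve a long run of arrivals.

Several questions remain.
The exponent in Theorem~\ref{thm:main} lies between $1/p$ and $3/p$, and we do not know its exact value.
For constant recourse $R$, the optimal randomized ratio lies between $\Omega(\log\log n)$ and $(\log n)^{O(1/R)}$.
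Our lower bounds concern individual clients and say nothing about amortized recourse.
Can constant amortized recourse give a constant ratio in every metric space?
We also do not settle the question from~\cite{GKS20} of whether constant recourse suffices for a deterministic algorithm to have a polylogarithmic ratio.

\appendix

\section{Proof of Lemma~\ref{lem:schedule}}\label{apx:schedule}
The construction is that of Bentley and Saxe~\cite{BS80}, stated in our terminology.
Let $N(p,r)=\binom{p+r}{r}-1$.
We use induction on $p+r$.
If $p=0$ or $r=0$, then $N(p,r)=0$ and the empty schedule suffices.

Otherwise, first run a $(p,r-1)$-schedule for $N(p,r-1)$ steps.
In the next step, merge the new element and all earlier elements into one group.
Each of these elements has now belonged to the formed group at most $r$ times.
Leave this group unchanged from then on, and run a $(p-1,r)$-schedule on the following $N(p-1,r)$ elements.
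There are never more than $p$ groups, and no element belongs to the formed group more than $r$ times.
By Pascal's rule, the total length is
\[
  N(p,r-1)+1+N(p-1,r)=\binom{p+r-1}{r-1}+\binom{p+r-1}{r}-1=N(p,r).
\]

\end{document}
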